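\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\Ga{\Gamma}
\def\de{\delta}\def\ep{\varepsilon}\def\la{\lambda}\def\La{\Lambda}
\def\si{\sigma}\def\ph{\varphi}\def\ka{\kappa}\def\Om{\Omega}\def\ze{\zeta}
\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\U{\mathbb{U}}
\def\h{\mathfrak{h}}\def\bG{\mathbf{G}}
\def\ot{\otimes}\def\vac{|0\rangle}
\newcommand\nop[1]{{:}#1{:}}
\newcommand\sh[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}

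\begin{document}

\title{Wildly Twisted Modules over Lattice Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Orbifold theory starts from twisted modules, and lattice vertex algebras
are the basic examples for which these can be written down
\cite{Le,KP,FLM}. Let $Q$ be an integral lattice and $\si$ an isometry of
finite order. Bakalov and Kac \cite{BK} proved that over $\C$ the
$\si$-twisted modules of the lattice vertex algebra $V_Q$ form a
semisimple category. For even $Q$, the simple objects are counted by
$(Q^*/Q)^\si$. Related results are in \cite{D,R}, and isometries of
infinite order are studied in \cite{BS}.

The algebra $V_Q$ is defined over $\Z$ \cite{Bo1}, hence over a field $k$
of characteristic $p$. For $Q$ even and positive definite, it stays
simple if $p\nmid\det Q$ \cite{Mu}; otherwise it has a proper simple
quotient, described in \cite{GL}. Irreducible graded untwisted modules
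are classified in \cite{MZ} for root lattices, with restrictions on $p$.
Twisted modules have been defined using powers of $z$ with denominators
prime to $p$ (see \cite{JMW}). This leaves out all automorphisms of order
divisible by $p$, because $z^{1/p}$ has no monodromy.

Here the theorem of Bakalov and Kac is extended to algebraically closed
fields of every characteristic, with no condition on the order of the
automorphisms. We replace $\C((z^{1/N}))$ by any finite Galois extension
$L$ of $k((z))$, whose group $\Ga$ acts on $V_Q$. The extension may be
wildly ramified, and $\Ga$ need not be cyclic, or even abelian. The
outcome is Theorem \ref{tmain}. It says that the twisted $V_Q$-modules
form a semisimple category if and only if $p\nmid\det Q$, and that there
are then exactly $|(Q^*/Q)^\Ga|$ simple ones, \emph{even when $p$ divides
$|\Ga|$}. For every $p$, the absolutely simple twisted modules form a
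torsor under the group of coinvariants $((Q^*/Q)\ot L^\times)_\Ga$. For
the simple quotient $\bar V_Q$ the category is always semisimple, and the
number of simple objects is the prime-to-$p$ part of $|(Q^*/Q)^\Ga|$.

No conformal grading or finiteness is assumed of the modules. When $\Ga$
acts by lifts of isometries, $Q$ may be odd and of any signature. When
$Q$ is even and positive definite, $\Ga$ may act by arbitrary graded
automorphisms, including unipotent ones. For odd or indefinite $Q$, we do
not treat automorphisms that are not lifts of isometries.

Wild ramification does not affect the count above, but it changes the
modules themselves. For an isometry of order $p\nmid\det Q$ and a cover
with ramification break $m$, the defect $d(\si)$ of \cite{KP,BK} is
replaced by $d(\si)^{m+1}$ (Proposition \ref{pdef}).

The proof in \cite{BK} decomposes $\C\ot Q$ into eigenspaces and
integrates the currents, and neither step is available here. We factor
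the vertex operators by factoring units in a ring of Laurent series.
Averaging over $\Ga$ is replaced by the vanishing of Galois cohomology,
and the finite group of \cite{BK} becomes a finite group scheme, which
need not be reduced. Several ideas are borrowed: bicharacters from
\cite{Bo2}, loop groups of tori from \cite[\S3.10]{BD}, covers from
\cite{FS}, and the rescaling of vertex operators from \cite{Li}. As in
\cite{BK}, simple modules are told apart by central elements.

\section{Preliminaries on Lattice Vertex Algebras and Loop Groups}

This section sets up the notation and collects the Galois cohomology
needed later. The field $k$ is algebraically closed of characteristic
$p\ge0$. If $p=0$, a ``power of $p$'' means $1$, and every nonzero
integer is prime to $p$. The letter $R$ denotes a commutative
$k$-algebra, called \emph{finite} if $\dim_kR<\infty$. Vertex algebras
are allowed to be super. We put
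$M((t_1,\dots,t_n))=M[[t_1,\dots,t_n]][t_1^{-1},\dots,t_n^{-1}]$.

\subsection{The Vertex Algebras $V_Q$ and $\bar V_Q$}\label{svq}
Let $Q$ be a nondegenerate integral lattice with dual $Q^*$, and write
$|\al|^2=(\al|\al)$. Fix a bimultiplicative
$\ep\colon Q\times Q\to\{\pm1\}$ with
$\ep(\al,\be)\ep(\be,\al)=(-1)^{(\al|\be)+|\al|^2|\be|^2}$.

Let $B$ be the commutative algebra generated by the coefficients of
series $e_\al(x)=\sum_{n\ge0}e_{\al,n}x^n$ $(\al\in Q)$, subject to
$e_0(x)=1$ and $e_\al(x)e_\be(x)=e_{\al+\be}(x)$. It is a Hopf algebra in
which these series are group-like. We put $e^\al=e_{\al,0}$, and give
$e_\al(x)$ degree $\al$ and parity $|\al|^2$. The space $B$ is spanned by
the coefficients of the \emph{basic series}
$e_{\al_1}(x_1)\cdots e_{\al_m}(x_m)$. To define a linear map on $B$, it
suffices to give its values on these, compatibly with permutations of
the factors and with the two relations.

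The vertex algebra $V_Q$ is the space $B$, with $\vac=1$ and
\begin{multline}\label{vq}
Y\Bigl(\prod_ie_{\al_i}(x_i),x\Bigr)\prod_je_{\be_j}(y_j)\\
=\prod_{i,j}\ep(\al_i,\be_j)(x+x_i-y_j)^{(\al_i|\be_j)}
\prod_ie_{\al_i}(x+x_i)\prod_je_{\be_j}(y_j),
\end{multline}
expanded in nonnegative powers of the $x_i,y_j$. This is the usual
integral form, tensored with $k$ \cite{Bo1,Bo2}. The scalar factor in
\eqref{vq} is invertible and $e_\al(x)=Y(e^\al,x)\vac$, so the $e^\al$
generate $V_Q$.

Let $I$ be the ideal of the vertex algebra $V_Q$ generated by all
$e_{\be,n}$ such that $\be\in Q\cap qQ^*$ and $q\nmid n$ for some power
$q$ of $p$. Set $\bar V_Q=V_Q/I$. This algebra is simple (Remark
\ref{rsimple}), and it equals $V_Q$ if $p\nmid\det Q$.

Choose a basis $\{\be_i\}$ of $Q$ and positive integers $d_i$ such that
$\{\be_i/d_i\}$ is a basis of $Q^*$. If $\{\la_i\}$ is dual to
$\{\be_i\}$, then $\{d_i\la_i\}$ is a basis of $Q$. Let $q_i$ be the
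largest power of $p$ dividing $d_i$, and let $Q'=\bigoplus\Z q_i\la_i$.
Then $Q'/Q$ is the prime-to-$p$ part of $Q^*/Q$.

\begin{lemma}\label{lideal}
The ideal $I$ is generated by the $e_{\be_i,n}$ with $q_i\nmid n$.
\end{lemma}
\begin{proof}
Apply \eqref{vq} to $e_{\be_i}(y)$. The scalar factor is an invertible
series in $y^{q_i}$. Hence the ideal generated by these elements contains
their products in $B$ with all elements of $B$. Modulo such products,
$e_\be(y)=\prod e_{\be_i}(y)^{n_i}$ is a series in $y^q$ whenever
$q\mid n_id_i$ for all $i$, that is, whenever
$\be=\sum n_i\be_i\in qQ^*$.
\end{proof}

\subsection{The Loop Groups $G$, $H$ and $J$}\label{sloop}
Fix a finite Galois extension $L=k((t))$ of $K=k((z))$ with group $\Ga$,
and write $s_\ga(t)=\ga(t)$. Let $N=\sum_{\ga\in\Ga}\ga$, and let $I_\Ga$
be the augmentation ideal of $\Z[\Ga]$. In this subsection $\Ga$ acts on
$Q$ by isometries, not necessarily faithfully. It then acts diagonally on
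\[
G(R)=Q\ot R((t))^\times,\qquad
H(R)=Q^*\ot R((t))^\times=\Hom\bigl(Q,R((t))^\times\bigr).
\]
We write these groups multiplicatively, and denote the values of
$\ph\in H(R)$ by $\ph_\al(t)$. The inclusion $Q\subset Q^*$ induces
$\ka\colon G\to H$, with $\ka(\al\ot a)_\be=a^{(\al|\be)}$. Replacing
$R((t))$ by $R[[t]]$ gives affine group schemes $G^+$ and $H^+=\Spec B$.

Every unit of $R((t))$ is uniquely the product of a unit of $R[[t]]$ and
a \emph{polar} unit $t^m(1+c_1t^{-1}+\dots+c_nt^{-n})$, where the $c_j$
are nilpotent and the valuation $m$ is locally constant on $\Spec R$
\cite{CC}. Accordingly $\ph=\ph^+\ph^-$ for $\ph\in H(R)$, and the
valuation $\val\ph$ takes values in $Q^*$. The same applies to $G$, with
valuations in $Q$.

Let $H'(R)$ consist of those $\ph$ with $\ph_{\be_i}\in R((t^{q_i}))$ for
all $i$. Equivalently, $\ph_\be\in R((t^q))$ for all powers $q$ of $p$
and all $\be\in Q\cap qQ^*$. Thus $H'$ is $\Ga$-stable and contains
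$\ka G$, and $H'(k)\simeq Q'\ot L^\times$. In the bases above, $\ka$
raises the $i$th coordinate to the power $d_i$. Adjoining roots of
coefficients therefore shows:
\begin{itemize}
\item[$(*)$] Every $\ph\in H'(R)$ of valuation zero equals $\ka g$ for
some $g\in G(R')$ of valuation zero, with $R'$ faithfully flat over $R$.
If $\ph\in H'^+(R)$, where $H'^+=H'\cap H^+$, one can take
$g\in G^+(R')$.
\end{itemize}
Put
\[
J(R)=H'(R)^\Ga,\qquad J^+=J\cap H^+,\qquad F=J^+/J_0,
\]
where $J_0$ is the image of the homomorphism of group schemes
$N\ka\colon G^+\to J^+$. For quotients of affine group schemes, see
\cite{W}. Each of our affine group schemes is the limit of a sequence of
surjections of algebraic groups. Hence every torsor under it has a
$k$-point, and its quotient maps are surjective on $k$-points.

\begin{lemma}\label{lcoh}
\textup{(i)} The $\Ga$-modules $G(k)$, $H(k)$, $H'(k)$ are
cohomologically trivial, and
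\[
H(k)^\Ga/N\ka G(k)\simeq\bigl((Q^*/Q)\ot L^\times\bigr)_\Ga,\qquad
J(k)/N\ka G(k)\simeq(Q'/Q)_\Ga.
\]
The second isomorphism sends $N\psi$, for $\psi\in H'(k)$, to the class
of\/ $\val\psi$.

\textup{(ii)} Let $R$ be finite and local, and let $\ph\in J(R)$ reduce
to $1$. Then $\ph=N\psi$ with $\psi\in H'(R)$ of valuation zero.

\textup{(iii)} For any $R$, every element of $J(R)$ lies in
$J(R_1)\cdot NH'^+(R)$ for some finitely generated subalgebra
$R_1\subset R$.

\textup{(iv)} The group scheme $F$ is finite.
\end{lemma}
\begin{proof}
(i) As $k$ is algebraically closed, $L^\times$ is cohomologically
trivial, and so is its tensor product with any $\Ga$-lattice
\cite[X \S7, IX \S5]{Se}. Thus $N$ identifies the coinvariants of each
group with its invariants. Now use the right exactness of coinvariants,
and the fact that $k[[t]]^\times$ is divisible by integers prime to $p$.

(ii) Let $q=\max q_i$. The Lie algebra
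$\h'=\bigoplus k((t^{q_i}))\la_i\subset Q^*\ot L$ of $H'$ is a vector
space over $k((t^q))$ with a semilinear action of $\Ga$. The extension
$k((t^q))/k((z^q))$ is Galois with group $\Ga$. By Galois descent and the
normal basis theorem, $\h'$ is free over $k((z^q))[\Ga]$. The kernel of
$H'(R)\to H'(k)$ has a finite filtration whose quotients are sums of
copies of $\h'$, so it is cohomologically trivial.

(iii) Let $H'_n$ and $\h'_n$ consist of the elements that are trivial
modulo $t^n$. For $n\ge1$ we have
$H'_n(R)/H'_{2n}(R)\simeq(\h'_n/\h'_{2n})\ot R$ as $\Ga$-modules. Choose
a lattice $\La\subset\h'$ that is free over $k[[z^q]][\Ga]$. After
multiplying it by a high power of $z^q$, we have
\[
\h'_{2n}\subset z^q\La\subset\La\subset\h'_n
\]
for some $n\ge1$. Similar inclusions then hold for each $z^{qj}\La$,
$j\ge0$. Let $U_j(R)$ be the set of $\ph$ such that
$\sum(\ph_{\be_i}-1)\la_i$ lies in the completed tensor product of
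$z^{qj}\La$ and $R$. By these inclusions, the $U_j(R)$ are $\Ga$-stable
subgroups with $U_j(R)/U_{j+1}(R)\simeq(\La/z^q\La)\ot R$, which is free
over $R[\Ga]$. Successive approximation shows that $U(R)=U_0(R)$ is
cohomologically trivial for every $R$.

Given $\ph\in J(R)$, truncate $\ph^+$ to get $\ph_1\in H'(R_1)$, with
$R_1$ finitely generated and $\ph/\ph_1\in H'_{2n}(R)$. The cocycle
$\ga\ph_1/\ph_1$ takes values in $U(R_1)$. Multiplying $\ph_1$ by an
element of $U(R_1)$, we can therefore make it invariant. Then
$\ph/\ph_1\in U(R)^\Ga=NU(R)$.

(iv) By $(*)$, $J_0$ contains $NH'^+$, hence $U^\Ga$, hence
$J\cap H'_{2n}$. So $F$ is of finite type. The group $F(k)$ is a quotient
of $\hat H^0(\Ga,H'^+(k))$, which by (i) is the finite group
$\hat H^{-1}(\Ga,Q')$.
\end{proof}

\section{Twisted Modules over Vertex Algebras}

Here we define twisted modules without using fractional powers, and note
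a few formal properties.

\subsection{Definition in Terms of a Galois Cover}
Since $L/K$ is separable, $z'(t)\ne0$. So there is a unique series
$t\sh x=t+x/z'(t)+\cdots\in L[[x]]$ with $z(t\sh x)=z(t)+x$. We
substitute it into Laurent series by Taylor's formula with divided
derivatives. By uniqueness, this substitution commutes with $\Ga$, and
$t\sh x\sh y=t\sh{x+y}$. We abbreviate $z(t_i)$ to $z_i$.

For a vertex algebra $V$, make $V_L=V\ot L$ a vertex algebra over $k$ by
\[
Y(a\ot c,x)(b\ot c')=Y(a,x)b\ot c(t\sh x)c'(t).
\]
A \emph{twisting} of $V$ is an action of $\Ga$ on $V_L$ by even
semilinear automorphisms. An action of $\Ga$ on $V$ gives the diagonal
twisting.

\begin{definition}\label{dtw}
An \emph{$L$-representation} of $V$ is a $\Z/2$-graded vector space $M$
with an even $L$-linear map $Y^M\colon V_L\to\Hom(M,M((t)))$ such that
$Y^M(\vac)=1$ and the following holds. For homogeneous $a,b$ and $n\gg0$,
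\begin{equation}\label{loc}
(z_1-z_2)^nY^M(a,t_1)Y^M(b,t_2)=\pm(z_1-z_2)^nY^M(b,t_2)Y^M(a,t_1),
\end{equation}
with the minus sign when $a,b$ are both odd, and the common value
$\Phi(t_1,t_2)\in\Hom(M,M((t_1,t_2)))$ satisfies
\begin{equation}\label{prod}
x^n\,Y^M(Y(a,x)b,t)=\Phi(t\sh x,t).
\end{equation}
Given a twisting, we call $M$ a \emph{twisted $V$-module} if also
\begin{equation}\label{equiv}
Y^M(\ga a,t)=Y^M(a,s_\ga(t)),\qquad\ga\in\Ga.
\end{equation}
\end{definition}

It is enough to check these identities for $a,b\in V$. Morphisms are
even. A simple module is \emph{absolutely simple} if its endomorphisms
are scalars.

For $k=\C$, $\Ga=\langle\si\rangle$ and $t$ a root of $z$, we recover the
usual $\si$-twisted modules: \eqref{loc} and \eqref{prod} can replace the
twisted Borcherds identity, by \cite{BM} (see \cite[\S2.4]{B}).

\subsection{First Properties}\label{scons}
By \eqref{prod}, the kernel of $Y^M$ is an ideal, and $Y^M$ is determined
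by its values on generators. For $\ga\in\Ga$, the map
$\ga Y^M=\ga\circ Y^M\circ\ga^{-1}$ is again an $L$-representation. So
\eqref{equiv} need only be checked on generators. If two twistings are
conjugate by an $L$-linear automorphism of $V_L$, then composing with it
identifies their categories of twisted modules.

For $V=V_Q$, write $Y_\al(t)=Y^M(e^\al,t)$. Taking $b=\vac$ in
\eqref{prod} gives $Y^M(e_\al(x),t)=Y_\al(t\sh x)$. For a power $q$ of
$p$, this is a series in $x^q$ exactly when $Y_\al(t)$ is a series in
$t^q$. By Lemma \ref{lideal},
\begin{equation}\label{killI}
Y^M(I)=0\iff\text{each $Y_{\be_i}(t)$ is a series in $t^{q_i}$}.
\end{equation}

\section{Twisted Modules over $V_Q$ and $\bar V_Q$}

Call a twisting of $V_Q$ \emph{toral} if it preserves $I\ot L$ and
$\ga(e^\al)\in L^\times e^{\ga\al}$ for some action of $\Ga$ on $Q$ by
isometries. An action on $V_Q$ by \emph{lifts of isometries}, meaning
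$\ga(e^\al)\in k^\times e^{\ga\al}$, gives a toral twisting. We fix a
toral twisting until Section \ref{sgauge}, where other actions are
reduced to this case.

\subsection{Systems of Vertex Operators}
In $k[[t_1,t_2]]$, the series $z_1-z_2$ is a unit times
$\prod_\ga(t_1-s_\ga(t_2))$. Choose unit multiples $h_\ga$ of these
factors such that $h_1=t_1-t_2$ and
$h_{\ga^{-1}}(t_1,t_2)=h_\ga(t_2,t_1)$ for $\ga\ne1$. This is clearly
possible when $\ga^2\ne1$. For an involution, take
$h_\ga=(t_1s_\ga(t_1)-t_2s_\ga(t_2))/(t_1-t_2)$. Set
\[
f_{\al\be}=\ep(\al,\be)\prod_\ga h_\ga^{(\ga\al|\be)},\qquad
f^-_{\al\be}=\prod_\ga(t_1-s_\ga(t_2))^{(\ga\al|\be)},\qquad
f^+_{\al\be}=f_{\al\be}/f^-_{\al\be}.
\]
Unless stated otherwise, these are expanded in nonnegative powers of the
second variable. They are bimultiplicative in $\al,\be$, and
$f^+_{\al\be}$ is a unit of $k[[t_1,t_2]]$. Moreover,
\begin{equation}\label{fsym}
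f_{\be\al}(t_2,t_1)=(-1)^{|\al|^2|\be|^2}f_{\al\be}(t_1,t_2),\qquad
f^-_{\al\be}(w,t)=N\ka\bigl(\al\ot(w-t)\bigr)_\be.
\end{equation}
The function $u_{\al\be}=\ep(\al,\be)(z_1-z_2)^{-(\al|\be)}f_{\al\be}$ is
invariant under $(\al,t_1)\leftrightarrow(\be,t_2)$, and has no zero or
pole along $t_1=t_2$. As $Q$ is free, we can fix $b_\al\in L^\times$ with
$b_\al b_\be=u_{\al\be}(t,t)\,b_{\al+\be}$.

\begin{definition}
A \emph{system} is a $\Z/2$-graded space $M$ with fields
$X_\al(t)\in\Hom(M,M((t)))$ of parity $|\al|^2$, such that $X_0=1$ and
\[
X_\al(t_1)X_\be(t_2)=f_{\al\be}(t_1,t_2)\,\nop{X_\al(t_1)X_\be(t_2)}.
\]
Here the last factor is required to lie in $\Hom(M,M((t_1,t_2)))$, to be
invariant under $(\al,t_1)\leftrightarrow(\be,t_2)$, and to equal
$X_{\al+\be}(t)$ at $t_1=t_2=t$. A subspace, graded or not, is
\emph{stable} if the coefficients of all $X_\al$ preserve it.
\end{definition}

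For $\ph\in H(k)$, the fields $\ph_\al X_\al$ define a new system
$M^\ph$. The same holds for $\ph\in H(R)$, if $M$ is an $R$-module and
the fields are $R$-linear.

\begin{lemma}\label{lnop}
In a system, the series
\[
\nop{X_{\al_1}(t_1)\cdots X_{\al_n}(t_n)}\,v
=\prod_{i<j}f_{\al_i\al_j}(t_i,t_j)^{-1}X_{\al_1}(t_1)\cdots X_{\al_n}(t_n)v
\]
is symmetric in the pairs $(\al_i,t_i)$. Its pole in $t_i$ is no worse
than that of $X_{\al_i}(t_i)v$. Setting $t_i=t_j$ replaces two factors by
$X_{\al_i+\al_j}(t_i)$.
\end{lemma}
\begin{proof}
Divide first by $f_{\al_i\al_{i+1}}$. The result lies in
$M((t_1))\cdots((t_i,t_{i+1}))\cdots((t_n))$, and has the symmetry and
the restriction property for $i,i+1$. The remaining factors act on this
space, and their product has the same two properties. Adjacent
transpositions give full symmetry. The bound on the pole is clear for
$t_n$, so it holds for every variable.
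\end{proof}

\begin{proposition}\label{psys}
Every twisted $V_Q$-module is a system, with $X_\al=b_\al Y_\al$.
Conversely, every system has a unique structure of an $L$-representation
with $X_\al=b_\al Y_\al$.
\end{proposition}
\begin{proof}
1. Let $\Phi$ be as in \eqref{loc}, for $a=e^\al$, $b=e^\be$ and $n$
large. By \eqref{vq} and \eqref{prod},
\begin{equation}\label{lead}
\Phi(t\sh x,t)=\ep(\al,\be)x^{n+(\al|\be)}\bigl(Y_{\al+\be}(t)+O(x)\bigr).
\end{equation}
So $\Phi v$ is divisible by $h_1^{n+(\al|\be)}$ in $M((t_1,t_2))$. By
\eqref{equiv}, the substitution $t_1\mapsto s_\ga(t_1)$ replaces $\al$ by
$\ga\al$, up to a factor in $k((t_1))^\times$. Hence $\Phi v$ is
divisible by each $h_\ga^{n+(\ga\al|\be)}$. For $\ga'\ne\ga$,
multiplication by $h_{\ga'}$ is injective on
$M((t_1,t_2))/(h_\ga)\simeq M((t_2))$. So $\Phi v$ is divisible by the
product of these powers, that is, by $(z_1-z_2)^nf_{\al\be}$. The
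quotient is symmetric by \eqref{loc} and \eqref{fsym}. By \eqref{lead},
its value on the diagonal is $u_{\al\be}(t,t)^{-1}Y_{\al+\be}(t)v$, as
required.

2. Given a system, define $Y^M(\prod_ie_{\al_i}(x_i),t)$ to be
\[
\prod_ib_{\al_i}(t_i)^{-1}\prod_{i<j}u_{\al_i\al_j}(t_i,t_j)\;
\nop{\prod_iX_{\al_i}(t_i)}\qquad\text{at }t_i=t\sh{x_i}.
\]
By Lemma \ref{lnop} and the choice of $b_\al$, this is well defined on
$B$. By the definition of the normally ordered products,
\begin{equation}\label{wick}
\nop{\prod_iX_{\al_i}(t_i)}\;\nop{\prod_jX_{\be_j}(w_j)}
=\prod_{i,j}f_{\al_i\be_j}(t_i,w_j)\;
\nop{\prod_iX_{\al_i}(t_i)\prod_jX_{\be_j}(w_j)}.
\end{equation}
Put $t_i=t\sh{x_i}$ and $w_j=w\sh{y_j}$. Each coefficient of the scalar
factor, as a series in the $x_i,y_j$, lies in
$k((t,w))[(z(t)-z(w))^{-1}]$. Together with \eqref{fsym}, this gives
\eqref{loc}. Now put $t=w\sh x$. Then $f_{\al_i\be_j}$ becomes
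$\ep(\al_i,\be_j)(x+x_i-y_j)^{(\al_i|\be_j)}u_{\al_i\be_j}$, and
comparison with \eqref{vq} gives \eqref{prod}.
\end{proof}

\subsection{Creation and Annihilation Operators}
Let $A$ be the space $B$ with the product $*$ defined on basic series by
\[
\prod_ie_{\al_i}(t_i)*\prod_je_{\be_j}(w_j)
=\prod_{i,j}f^+_{\al_i\be_j}(t_i,w_j)\prod_ie_{\al_i}(t_i)\prod_je_{\be_j}(w_j).
\]
This is the twist of the Hopf algebra $B$ by an invertible bicharacter,
so it is associative. The group scheme $H^+$ acts on $A$ by the
automorphisms $\tau_\ph\colon e_\al(t)\mapsto\ph_\al(t)e_\al(t)$.

\begin{lemma}\label{lfact}
In any system there is a unique factorization
$X_\al(t)=C_\al(t)D_\al(t)$ with the following properties.

\textup{(a)} The assignment $e_\al(t)\mapsto C_\al(t)\in(\End M)[[t]]$
makes $M$ a $\Z/2$-graded $A$-module.

\textup{(b)} The coefficients of the $D_\al(t)$ are even and commute.
Every vector lies in a finite-dimensional subspace preserved by them, on
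which $D$ is a polar element of $H(R)$, where $R$ is the algebra they
generate there.

\textup{(c)} $D_\al(t)C_\be(w)=f^-_{\al\be}(t,w)C_\be(w)D_\al(t)$.

The operators $C,D$ preserve stable subspaces and commute with
morphisms. Conversely, any $C,D$ satisfying \textup{(a)--(c)} define a
system.
\end{lemma}
\begin{proof}
Let $P$ be the polynomial ring on the coefficients of series
$\xi_\al(t)=\sum_{n\in\Z}\xi_{\al,n}t^n$. Define a linear map
$\rho\colon P\to\End M$ by
$\rho(\prod\xi_{\al_i}(t_i))=\nop{\prod X_{\al_i}(t_i)}$. For a function
$\nu\colon Q\to\Z_{\ge0}$, let $P_\nu$ be the quotient of $P$ by the
relations
\[
\xi_{\al,n}=0\quad(n<-\nu(\al)),\qquad\xi_0(t)=1,\qquad
\xi_\al(t)\xi_\be(t)=\xi_{\al+\be}(t).
\]
By Lemma \ref{lnop}, for each $v\in M$ the map $a\mapsto\rho(a)v$ factors
through some $P_\nu$. So $\rho$ extends to $\hat P=\varprojlim P_\nu$.
The factorizations $\xi=\xi^+\xi^-$ in the groups $H(P_\nu)$ are
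compatible, by uniqueness. We can thus define
\[
C_\al(t)=\rho(\xi^+_\al(t)),\qquad D_\al(t)=\rho(\xi^-_\al(t)).
\]
Like all values of $\rho$, these preserve stable subspaces and commute
with morphisms. If $\xi_\al$ is given degree $\al$, then $\xi^+_\al$ has
degree $\al$ and $\xi^-_\al$ has degree $0$. This gives the parities.

Write $\tau_\ph$ also for the substitution $\xi\mapsto\ph\xi$. For
$a\in P$, formula \eqref{wick} reads
\[
\rho(a)\,\rho\Bigl(\prod_j\xi_{\be_j}(w_j)\Bigr)v
=\rho\Bigl(\tau_\ph(a)\prod_j\xi_{\be_j}(w_j)\Bigr)v,\qquad
\ph_\al(t)=\prod_jf_{\al\be_j}(t,w_j).
\]
The poles in the $w_j$ are bounded. Hence a fixed coefficient involves
only the image of $\ph$ in $H(R)$, where $R$ is a quotient of
$k[[w_1,w_2,\dots]]$ by a power of the maximal ideal. For $\nu'$ large,
$\tau_\ph$ maps $P_{\nu'}$ to $P_\nu\ot R$. Both sides of that
coefficient therefore factor through some $P_{\nu'}$, and the identity
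holds for $a\in\hat P$. Since $\tau_\ph\xi^\pm=\ph^\pm\xi^\pm$, we obtain
\begin{equation}\label{wick2}
\rho(\xi^\pm_\al(t))\,\rho(a')v
=\rho\bigl(\xi^\pm_\al(t)\,\tau^\pm(a')\bigr)v,\qquad
\tau^\pm\xi_\be(w)=f^\pm_{\al\be}(t,w)\xi_\be(w),
\end{equation}
for $a'\in P$. The $f^\pm_{\al\be}(t,w)$ are invertible power series in
$w$. So both sides depend only on the image of $a'$ in $P_\nu$, and
\eqref{wick2} holds for $a'\in\hat P$. For the same reason, $\tau^\pm$
fixes $\xi^-_\be(w)$ and multiplies $\xi^+_\be(w)$ by
$f^\pm_{\al\be}(t,w)$.

Taking for $a'$ products of the series $\xi^\pm_\be(w)$, we get $X=CD$,
(a) and (c). We also see that $\rho$ is multiplicative on the algebra
generated by the coefficients of $\xi^-$. The image of this algebra in
$P_\nu$ lies in an algebra generated by finitely many idempotents and
nilpotents. So it is finite, which gives (b).

Conversely, (a)--(c) imply that $X=CD$ is a system in which
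$\nop{\prod X_{\al_i}(t_i)}$ is the action of the basic series
$\prod e_{\al_i}(t_i)$ composed with $\prod D_{\al_i}(t_i)$. Thus
$a\mapsto\rho(a)v$ factors through the ring homomorphism to $B\ot R$ that
sends $\xi_\al$ to $e_\al\ot D_\al$. It sends $\xi^+_\al$ to $e_\al$ and
$\xi^-_\al$ to $D_\al$, which proves uniqueness.
\end{proof}

By (a), $C_\al(t)$ and $C_\mu(w)$ commute up to the factor
$f^+_{\al\mu}(t,w)/f^+_{\mu\al}(w,t)$. With (c) and \eqref{fsym}, this
gives
\begin{equation}\label{conj}
X_\al(t)C_\mu(w)=(-1)^{|\al|^2|\mu|^2}f^-_{\mu\al}(w,t)\,C_\mu(w)X_\al(t),
\end{equation}
where we expand in nonnegative powers of $w$.

\subsection{Central Fields}
Conditions \eqref{equiv} and \eqref{killI} can be treated together. By a
\emph{relation} we mean one of the following triples $r=(\al,\be,s)$,
where $s\in R_r[[t]]$:
\[
(\al,\ga\al,s_\ga(t)),\quad R_r=k;\qquad\qquad
(\be_i,\be_i,\ze t),\quad R_r=k[\ze]/(\ze^{q_i}-1).
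\]
A series is invariant under $t\mapsto\ze t$ exactly when it is a series
in $t^{q_i}$. By Section \ref{scons} and Proposition \ref{psys}, there
are units $\eta_r\in R_r((t))^\times$ such that the twisted
$\bar V_Q$-modules are exactly the systems satisfying
\begin{equation}\label{rel}
X_\al(s(t))=\eta_r(t)X_\be(t)\qquad\text{for all relations $r$}.
\end{equation}
Put $\de_r(\ph)=\ph_\al(s(t))/\ph_\be(t)$. The subgroup $J\subset H$ is
the common kernel of the $\de_r$. Finally, let
$E_r(t)=e_\be(t)^{-1}*e_\al(s(t))$, the inverse being taken in $A[[t]]$.

\begin{lemma}\label{lcent}
In any system, the coefficients of
$Z_r(t)=E_r(t)D_\al(s(t))D_\be(t)^{-1}$ are even and commute with $C$ and
$D$. One has $X_\al(s(t))=C_\be(t)Z_r(t)D_\be(t)$.
\end{lemma}
\begin{proof}
Moving $D_\mu(w)$ or $C_\mu(w)$ through any of the factors $C,D$ of
$Z_r(t)$ produces a scalar. By Lemma \ref{lfact}(c) and \eqref{conj}, the
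total scalar is in both cases an expansion of
$f^-_{\mu\al}(w,s(t))/f^-_{\mu\be}(w,t)$ or of its inverse. This ratio is
$1$ by \eqref{fsym}, since $N\ka G\subset J$. The rest is immediate.
\end{proof}

\begin{lemma}\label{lresc}
Let $M\ne0$ be a system on which the coefficients of all $Z_r$ act as
scalars. Then $M^\ph$ is a twisted $\bar V_Q$-module for some
$\ph\in H(k)$.
\end{lemma}
\begin{proof}
All $Y_\al$ are nonzero, because $\nop{X_\al(t)X_{-\al}(t)}=1$. By Lemma
\ref{lcent}, $Y_\al(s(t))\in R_r((t))Y_\be(t)$ for every relation. Divide
$Y_{\be_i}(t)$ by one of its nonzero matrix elements. The quotient is
invariant under $t\mapsto\ze t$. So after a first rescaling we may assume
that $Y^M(I)=0$.

For $\ga\in\Ga$ we have $(\ga Y^M)(e^\al)=\theta_{\ga,\al}Y_\al$ with
$\theta_{\ga,\al}\in L^\times$. Both $L$-representations satisfy
\eqref{lead}, so $\theta_\ga\in H(k)$. Both vanish on $I$, so
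$\theta_\ga\in H'(k)$ by \eqref{killI}. Also
$\theta_{\ga\ga'}=\theta_\ga\cdot\ga\theta_{\ga'}$. By Lemma
\ref{lcoh}(i), $\theta_\ga=\ph/\ga\ph$ for some $\ph\in H'(k)$. Then
$M^\ph$ satisfies \eqref{equiv} and is still killed by $I$.
\end{proof}

\subsection{Induced Modules}
We use Schneider's theorem \cite[Theorem I]{Sc} in the following form.
Let an affine group scheme $\mathcal G$ act on an algebra $\mathcal A$.
Suppose that $\mathcal A$ is injective as a $\mathcal G$-module, and that
the canonical map
$\mathcal A\ot_{\mathcal A^{\mathcal G}}\mathcal A\to\mathcal A\ot k[\mathcal G]$
is onto. Then this map is bijective, and $\mathcal A$ is faithfully flat
over $\mathcal A^{\mathcal G}$. Moreover, induction is an equivalence from
$\mathcal A^{\mathcal G}$-modules to $\mathcal G$-equivariant
$\mathcal A$-modules, with inverse given by invariants. We call such an
action \emph{Galois}.

For closed subgroups $J_1\subset J_2\subset H^+$, the action of $J_2/J_1$
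on $A^{J_1}$ is Galois. Indeed, $A^{J_1}$ is a twist of the Hopf algebra
$k[H^+/J_1]$ by an invertible cocycle. So the canonical map is bijective
for the group $H^+/J_1$, and onto for any closed subgroup. As a module,
$A^{J_1}=k[H^+/J_1]$, and this is injective over $J_2/J_1$ because the
quotient $H^+/J_2$ is affine and faithfully flat. Put
\[
A_1=A^{J^+}\subset A_0=A^{J_0}\subset A.
\]

By Lemma \ref{lfact}, $A$ is itself a system. Here $C_\al(t)$ is left
multiplication by $e_\al(t)$, and $D_\al(w)$ is the action of
$N\ka(\al\ot(w-t))\in J_0(k[w^{\pm1}])$.

\begin{lemma}\label{la1}
The algebra $A_1$ is generated by the coefficients of the
$E_r(t)^{\pm1}$, and it is central in $A_0$. On the system $A$, the field
$Z_r(t)$ is right multiplication by $E_r(t)$.
\end{lemma}
\begin{proof}
The coefficients of the group-like series
$(e_\al(s(t))e_{-\be}(t))^{\pm1}$ generate a Hopf subalgebra of $B$. The
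corresponding quotient of $H^+$ has kernel $J^+$, so this subalgebra is
$B^{J^+}$. A product of such series differs from the $*$-product of the
corresponding $E_r^{\pm1}$ by an invertible scalar power series. This
proves the first claim.

By Lemma \ref{lcent}, $Z_r$ commutes with left multiplications, so
$Z_ra=a*Z_r1=a*E_r$. If $a\in A_0$, then $D$ fixes $a$, and so
$Z_ra=E_r*a$ as well.
\end{proof}

In particular $A_1$ is even and commutative, and $\Spec A_1$ is a torsor
under $H^+/J^+$. An \emph{admissible pair} over $R$ consists of
$\psi\in H(R)$ and a homomorphism $\chi\colon A_1\to R$ such that
\[
\de_r(\psi)\,\chi(E_r)=\eta_r\qquad\text{for all $r$}.
\]
By Lemmas \ref{lcent} and \ref{la1}, the system
$W(\psi,\chi)=(A\ot_{A_1}R)^\psi$ then satisfies \eqref{rel}. So it is a
twisted $\bar V_Q$-module. It is faithfully flat over $R$.

The torsor $\Spec A_1$ has a $k$-point $\chi_0$. Lemma \ref{lresc},
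applied to $A\ot_{A_1}k\ne0$, gives an admissible pair $(\psi_0,\chi_0)$
over $k$. We fix one such pair and set
\[
W=W(\psi_0,\chi_0),\qquad\la_0=\val\psi_0,\qquad\Om=W^{J_0}.
\]
The group scheme $J^+$ acts on $W$, and
\begin{equation}\label{tau}
\tau_\ph X_\al(t)\tau_\ph^{-1}=\ph_\al(t)X_\al(t),\qquad\ph\in J^+(R).
\end{equation}

\begin{lemma}\label{lcyc}
Let $M$ be a twisted $\bar V_Q$-module generated by an even vector $v$.
Then $M$ is a subquotient of $(W\ot R')^\ph$ for some finite $R'$ and
some $\ph\in J(R')$.
\end{lemma}
\begin{proof}
Let $R$ be the algebra generated by the coefficients of $D$ on the
smallest $D$-invariant subspace containing $v$. Then $R$ is finite, this
subspace is $Rv\simeq R$, and $D$ acts on it by some $\psi\in H(R)$. By
\eqref{rel} and Lemma \ref{lcent}, $Z_r=\eta_r$ on $M$. So $E_r$ acts on
$Rv$ as $\eta_r/\de_r(\psi)$. By Lemma \ref{la1}, $A_1$ acts on $Rv$
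through a homomorphism $\chi\colon A_1\to R$, and $(\psi,\chi)$ is
admissible. The map $W(\psi,\chi)\to M$, $a\ot c\mapsto a(cv)$, is a
surjective morphism by Lemma \ref{lfact}.

The points $\chi$ and $\chi_0$ of the torsor $\Spec A_1$ differ by a
point of $H^+/J^+$. This point lifts to some $\omega\in H^+(R')$, with
$R'\supset R$ faithfully flat. Then $\chi(E_r)=\de_r(\omega)\chi_0(E_r)$
for all $r$. By admissibility, these equations are equivalent to
\begin{equation}\label{phi}
\ph:=\omega\psi/\psi_0\in J(R').
\end{equation}
By Lemma \ref{lcoh}(iii), we can multiply $\omega$ by an element of
$J^+(R')$ so that $\ph$, and hence $\omega$, is defined over a finitely
generated subalgebra containing $R$. The ideals of finite codimension in
that subalgebra have zero intersection, so one of them meets $R$
trivially. Passing to the quotient, we obtain \eqref{phi} with
$R'\supset R$ finite, though possibly no longer flat.

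Now $\tau_\omega$ induces an isomorphism
$W(\psi,\chi)\ot_RR'\simeq(W\ot R')^\ph$. The module $W(\psi,\chi)$
embeds in the left side, because it is flat over $R$.
\end{proof}

\begin{lemma}\label{lvac}
\textup{(i)} Every stable subspace of $W$ is preserved by $A$ and $J_0$,
and it meets $\Om$ nontrivially unless it is zero.

\textup{(ii)} The space $\Om$ consists of all $v$ such that
$D_\al(t)v=t^{(\la_0|\al)}v$ for every $\al$. Its dimension is the order
$|F|=\dim k[F]$.
\end{lemma}
\begin{proof}
On $W$, the operators $C,D$ are those induced from $A$, multiplied by
$\psi_0^+$ and $\psi_0^-=t^{\la_0}$ respectively. So a stable subspace is
preserved by $A$ and by the elements $N\ka(\al\ot(c-t))$,
$c\in k^\times$. Every unit of $k[t]/(t^n)$ is a product of factors
$c-t$. Hence the $\al\ot(c-t)$ generate a dense subgroup of the reduced
group scheme $G^+$. This gives the invariance under $J_0$ and the
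description of $\Om$.

The group $G^+$ is the product of a torus and a unipotent group. So a
nonzero stable subspace contains an eigenvector $v$ of $G^+$. The torus
has the same weight on $e^\mu$ as on the whole component of $A$ of degree
$\mu$. Thus $v$ has the same character as some $e^\mu$, and
$0\ne e^{-\mu}v\in\Om$.

Since the action of $J_0$ on $A$ is Galois, $\Om=A_0\ot_{A_1}k$. This is
a nonzero algebra, as $A_1$ is central in $A_0$. Since the action of $F$
on $A_0$ is Galois, $\Om\ot\Om\simeq\Om\ot k[F]$ as left $\Om$-modules.
The right side is finitely generated by Lemma \ref{lcoh}(iv). So
$\dim\Om$ is finite, and then it equals $|F|$.
\end{proof}

Take a nonzero submodule of $W$ whose intersection with $\Om$ has least
dimension. That intersection generates a simple submodule $S$, which we
fix. Its endomorphisms preserve the finite-dimensional space $S\cap\Om$,
so $S$ is absolutely simple.

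\begin{remark}\label{rsimple}
For $\Ga=1$, the group $F$ is trivial by $(*)$, so $W$ is simple for
every admissible pair over $k$. In the module $\bar V_Q$ we have
$D_\al(t)\vac=\vac$. By the proof of Lemma \ref{lcyc}, $\bar V_Q$ is a
quotient of such a $W$. It is nonzero because it has a nonzero module.
Hence $\bar V_Q$ is simple.
\end{remark}

\subsection{Complete Reducibility}
The key point is that infinitesimal rescalings are inner.

\begin{lemma}\label{linner}
Let $g\in G(R)$ be a product of an element $g_0\in G^+(R)$ and of
elements $\al_j\ot(c_j-t)$ with $c_j\in R$ nilpotent. Put
$\al=\sum\al_j$. There is an $R$-linear automorphism $\Theta_g$ of
$W\ot R$, of parity $|\al|^2$, which maps $M\ot R$ onto itself for every
stable $M\subset W$ and satisfies
\[
\Theta_gX_\be(t)\Theta_g^{-1}=(-1)^{|\al|^2|\be|^2}(N\ka g)_\be\,X_\be(t).
\]
\end{lemma}
\begin{proof}
Take $\Theta_g=\tau_{N\ka g_0}\prod_jC_{\al_j}(c_j)^{-1}$, and use
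\eqref{tau}, \eqref{conj}, \eqref{fsym} and Lemma \ref{lvac}(i).
\end{proof}

\begin{lemma}\label{lrigid}
Let $R$ be finite and local, and let $\ph\in J(R)$ reduce to
$\ph_0\in J(k)$. For any submodule $M\subset W$, the module
$(M\ot R)^\ph$ embeds in a direct sum of copies of $M^{\ph_0}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lcoh}(ii) and $(*)$, we have $\ph/\ph_0=N\ka g$, with
$g\in G(R')$ of valuation zero and $R'\supset R$. Each coordinate of
$g^-$ is a power of $t$ times a monic polynomial whose other coefficients
are nilpotent. After a finite free extension of $R'$, these polynomials
split, and their roots are nilpotent. Then Lemma \ref{linner} applies
with $\al=0$. It gives
$(M\ot R)^\ph\subset(M\ot R')^\ph\simeq M^{\ph_0}\ot R'$.
\end{proof}

\begin{proposition}\label{pss}
Every twisted $\bar V_Q$-module is a direct sum of simple modules. Up to
reversal of parity, each of these is isomorphic to $S^\ph$ for some
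$\ph\in J(k)$.
\end{proposition}
\begin{proof}
Let $W'$ be the sum of all submodules of $W$ that are isomorphic to some
$S^\ph$ with $\ph\in J^+(k)$. We claim that $W'$ is preserved by the
group scheme $J^+$.

First let $R$ be finite and local, and $\ph\in J^+(R)$. If $M$ is one of
these submodules, then $\tau_\ph(M\ot R)\simeq(M\ot R)^{\ph^{-1}}$ by
\eqref{tau}. By Lemma \ref{lrigid}, this is a sum of copies of
$M^{\ph_0^{-1}}$, so it lies in $W'\ot R$. Thus $J^+(R)$ preserves
$W'\ot R$ for finite $R$. The same follows for finitely generated $R$,
since its ideals of finite codimension have zero intersection. For
arbitrary $R$, Lemma \ref{lcoh}(iii) and $(*)$ show that each element of
$J^+(R)$ lies in $J^+(R_1)J_0(R)$ with $R_1$ finitely generated. Since
$J_0$ preserves $W'$ by Lemma \ref{lvac}(i), the claim follows.

The action of $J^+$ on $A$ is Galois, and $W$ is induced from a
one-dimensional $A_1$-module. So $W$ has no nonzero proper
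$J^+$-equivariant $A$-submodule. Hence $W'=W$. By Lemmas \ref{lcyc} and
\ref{lrigid}, every module generated by an even vector is a subquotient
of a direct sum of modules $S^\ph$. For an odd vector, reverse the
parity.
\end{proof}

\subsection{Isomorphisms between Simple Modules}
Write $M\sim M'$ if $M$ and $M'$ are isomorphic up to reversal of parity.

\begin{lemma}\label{leven}
If $\al\in Q\cap I_\Ga Q'$, then $|\al|^2$ is even.
\end{lemma}
\begin{proof}
Parity is a $\Ga$-invariant homomorphism $Q\to\Z/2$. If $p=2$, an odd
multiple of $\al$ lies in $I_\Ga Q$, and we are done. Otherwise a Sylow
$2$-subgroup of $\Ga$ is cyclic \cite[IV \S2]{Se}, say generated by
$\si$. The transfer
$\al'=\sum_{\ga\in\langle\si\rangle\backslash\Ga}\ga\al$ has the parity
of $\al$, and it equals $(1-\si)\la$ for some $\la\in Q'$. Hence
$|\al'|^2=2(\la|\al')$ is even.
\end{proof}

\begin{proposition}\label{pstab}
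For $\ph\in H(k)^\Ga$, one has $S^\ph\sim S$ if and only if
$\ph\in N\ka G(k)$.
\end{proposition}
\begin{proof}
If $\ph=N\ka g$, use $\Theta_g$, composed with the parity operator when
$\val g$ is odd. Conversely, let $S^\ph\sim S$. Then $\ph\in J(k)$ by
\eqref{killI}. The joint eigenvalues of $D$ on $S$ are of the form
$t^\la$ with $\la\in\la_0+NQ$, and rescaling by $\ph$ adds $\val\ph$ to
$\la$. So $\val\ph\in NQ$. Dividing by an element of $N\ka G(k)$, we may
assume that $\ph\in J^+(k)$. Write $\ph=N\psi$ with $\psi\in H'(k)$, and
let $\la=\val\psi\in Q'$.

Let $\ze\colon(Q^*/Q)_\Ga\to k^\times$ be a character. View it as an
element of $Q\ot k^\times\subset G(k)$. It is invariant and $\ka\ze=1$.
By Lemma \ref{lcoh}(i), $\ze=Ng$ for some $g\in G(k)$, and
$\ka g\in I_\Ga H'(k)$. So $\al=\val g$ is even by Lemma \ref{leven}, and
$\Theta_g$ is an automorphism of the module $W$.

It acts by scalars on $S$ and on $\tau_\ph S\sim S$. These scalars agree:
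if the two submodules are distinct, the graph of an isomorphism between
them is stable, so $\Theta_g$ preserves it. On the other hand, the
formula for $\Theta_g$ gives
$\tau_\ph\Theta_g\tau_\ph^{-1}=\ph_\al(0)^{-1}\Theta_g$. Therefore
$\ph_\al(0)=1$.

The tame symbol
$(a,b)=(-1)^{\val a\val b}(a^{\val b}/b^{\val a})(0)$ on $L^\times$
defines a $\Ga$-invariant pairing
$\langle\mu\ot a,\omega\rangle=(a,\omega_\mu)$ between $G(k)$ and $H(k)$.
We get
\[
\ze(\la)=\langle Ng,\psi\rangle=\langle g,N\psi\rangle=\ph_\al(0)^{-1}=1.
\]
Since $(Q'/Q)_\Ga$ is the prime-to-$p$ part of $(Q^*/Q)_\Ga$, the
characters $\ze$ separate its points. So $\la$ vanishes in it, and
$\ph\in N\ka G(k)$ by Lemma \ref{lcoh}(i).
\end{proof}

\subsection{The Defect}
In this subsection $Q$ is even. The \emph{defect} is
$d=\dim(S\cap\Om)$. It is the common dimension of the nonzero joint
eigenspaces of $D$ in the simple twisted $\bar V_Q$-modules, since the
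$e^\mu$ permute these eigenspaces. For $M\subset W$ we have
$\Hom(W,M)=M\cap\Om$, as in the proof of Lemma \ref{lcyc}. So each simple
summand of $W$ has multiplicity $d$. Propositions \ref{pss} and
\ref{pstab}, with Lemma \ref{lcoh}(i), now give
\begin{equation}\label{defect}
|F|=d^2\cdot\bigl|\text{image of }\hat H^{-1}(\Ga,Q')\text{ in }(Q'/Q)_\Ga\bigr|.
\end{equation}
Over $\C$, the defect $d(\si)$ of an isometry $\si$ is given by
$d(\si)^2=[Q\cap\ker N:Q\cap(1-\si)Q^*]$ (see \cite{BK}).

\begin{proposition}\label{pdef}
Let $\Ga=\langle\si\rangle$ have order $p\nmid\det Q$, and let
$\val(s_\si(t)-t)=m+1$. Then $d=d(\si)^{m+1}$.
\end{proposition}
\begin{proof}
Here $Q'=Q^*$, and $\hat H^{-1}(\Ga,Q)\simeq\hat H^{-1}(\Ga,Q^*)$ is a
$p$-group, of order $p^b$ say. So $d(\si)^2=p^b$, and $d^2=|F|$ by
\eqref{defect}.

Let $\U(R)=R[[t]]^\times$, so that $\U^\Ga(R)=R[[z]]^\times$. In the
abelian category of commutative affine group schemes,
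$F=\hat H^0(\Ga,Q^*\ot\U)$. This is additive in the lattice and is killed
by $p$. Up to an index prime to $p$, the lattice $Q^*$ is a sum of copies
of $\Z$, $\Z[\Ga]$ and $I_\Ga$ \cite[\S74]{CR}, and $I_\Ga$ occurs $b$
times. These summands contribute $\hat H^0(\Ga,\U)$, $0$ and
$\hat H^{-1}(\Ga,\U)$. So it suffices to show that the first group is
trivial and the last has order $p^{m+1}$.

Filter $\U$ and $\U^\Ga$ by powers of $t$ and $z$. By
\cite[V \S3, Propositions 4, 5]{Se}, the norm has the following effect on
graded pieces. For $0\le n\le m$, it maps the $n$th piece to the $n$th by
an isogeny of degree $p$. For $j\ge1$, it maps the $(m+pj)$th piece
isomorphically to the $(m+j)$th. These formulas hold for $R$-points,
because $\U$ is reduced. Hence $N\colon\U\to\U^\Ga$ is onto, and so is
its restriction to the $(m+1)$st terms of the filtrations.

The map $\si-1$ sends $\U$ into the $(m+1)$st term $\U_{m+1}$. For
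$p\nmid j$ it maps the $j$th piece isomorphically to the $(m+j)$th. By
successive approximation, $\ker N\cap\U_{m+1}=(\si-1)\U$. So
$\hat H^{-1}(\Ga,\U)$ is the kernel of the isogeny induced by $N$ on
$\U/\U_{m+1}$, which has degree $p^{m+1}$.
\end{proof}

\subsection{Arbitrary Graded Automorphisms}\label{sgauge}
Now let $Q$ be even and positive definite, and grade $V_Q$ by conformal
weight. We use the main theorem of Carnahan and Kobayashi \cite{CK}. A
split reductive group scheme $\bG$ over $\Z$ acts on the integral form of
$V_Q$. Its maximal torus $\mathbf T=\Hom(Q,\mathbb G_m)$ acts through the
$Q$-grading. Its roots are the $\al\in Q$ with $|\al|^2=2$, and the root
subgroups act by $\exp(c\,e^\al_{(0)})$. The group $\bG$ is normal in the
group of graded automorphisms. The quotient is $O(Q)$ modulo the Weyl
group, and every coset contains a lift of an isometry. The Weyl group
acts trivially on $Q^*/Q$, so graded automorphisms act on $Q^*/Q$.

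\begin{lemma}\label{lgauge}
The action of $\bG(k)$ extends to an action $g\mapsto\Delta_g$ of
$\bG(L)$ by $L$-linear automorphisms of the vertex algebra $V_Q\ot L$.
It is compatible with the Galois action on $L$ and with conjugation by
graded automorphisms of $V_Q$. The root subgroups preserve $I\ot L$, and
$\Delta_ge^\al=g_\al e^\al$ for $g\in\mathbf T(L)$.
\end{lemma}
\begin{proof}
Consider the group scheme $R\mapsto\bG(R[[y]])$ over $\Z$. It is flat,
with integral fibers. Over $\mathbb Q$ it acts on $V_Q$, with the element
$ay^n$ of its Lie algebra acting as $a_{(n)}$. (For $n>0$ these operators
lower the weight, so they can be exponentiated.) The commutator formula
$[a_{(n)},Y(b,x)]=\sum_j\binom njx^{n-j}Y(a_{(j)}b,x)$ integrates to
\begin{equation}\label{jet}
g(y)\bigl(Y(b,x)b'\bigr)=Y\bigl(g(y+x)b,x\bigr)\,g(y)b'.
\end{equation}

We check that this action is defined over $\Z$. The group
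$\mathbf T(R[[y]])$ acts by the translations
$e_\al(x)\mapsto g_\al(x)e_\al(x)$ of $B$, which are integral. A point
$c\in R[[y]]$ of a root subgroup acts by the exponential of
$E=\Res_xc(x)Y(e^\al,x)$. By \eqref{vq},
\[
Y(e^\al,x_1)\cdots Y(e^\al,x_n)=\prod_{i<j}(x_i-x_j)^2\,\Psi,
\]
where $\Psi$ is symmetric and integral. It preserves every ideal, since
the scalar factor can be inverted. Expanding one Vandermonde factor gives
\[
E^n/n!=\Res_{x_1,\dots,x_n}\prod_ic(x_i)x_i^{n-i}\prod_{i<j}(x_i-x_j)\,\Psi.
\]
So the root subgroups act integrally, and over $k$ they preserve $I$.
Thus the matrix coefficients of the action are integral on the big cell.
This open set meets every fiber, so they are integral everywhere. By
flatness, \eqref{jet} holds over $\Z$, and hence over any ring.

For $g\in\bG(L)$, let $\Delta_g$ be the action of
$g(t\sh y)\in\bG(L[[y]])$. Then \eqref{jet} says that $\Delta_g$ is an
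automorphism of $V_Q\ot L$. Compatibility with the Galois action and with
$\bG(k)$ is clear. For lifts of isometries it follows from the formulas
above, because $\mathbf T(L)$ and the root subgroups generate $\bG(L)$.
\end{proof}

\begin{proposition}\label{pgauge}
For any action of $\Ga$ on $V_Q$ by graded automorphisms, the diagonal
twisting is conjugate to a toral one with the same action on $Q^*/Q$.
The conjugating automorphism is $L$-linear and preserves $I\ot L$.
\end{proposition}
\begin{proof}
Fix a Borel subgroup $\mathbf B\supset\mathbf T$. Write the action of
$\ga$ on $V_Q$ as $g_\ga n_\ga$, where $g_\ga\in\bG(k)$ and $n_\ga$ lifts
an isometry preserving the positive roots. Both factors preserve $I$. By
Lemma \ref{lgauge}, $\ga\Delta_g\ga^{-1}=\Delta_{\ga\cdot g}$, where
$\ga\cdot g$ combines the Galois action with conjugation by $g_\ga n_\ga$.

This action defines a form of $\bG$ over $K$. The field $K$ is $C_1$
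\cite[X \S7]{Se}, so every connected reductive group over it is
quasi-split (\cite{St}, \cite[8.6]{BoS}). Hence
$g(\mathbf B,\mathbf T)g^{-1}$ is $\Ga$-stable for some $g\in\bG(L)$.
Multiplying $g$ on the right by an element of $\mathbf T(L)$, we may
assume that it is a product of root elements. Then $\Delta_g$ preserves
$I\ot L$, and
\[
\Delta_g^{-1}\ga\Delta_g=\Delta_{c_\ga}\circ(n_\ga\ot\ga),\qquad
c_\ga=g^{-1}(\ga\cdot g)g_\ga.
\]
The element $c_\ga$ normalizes $\mathbf B$ and $\mathbf T$, so it lies in
$\mathbf T(L)$. The new twisting is therefore toral.
\end{proof}

\subsection{Classification of Twisted Modules}
We can now assemble the classification. Simple modules are counted up to
isomorphism and reversal of parity. For even $Q$ this is the ordinary
count.

\begin{theorem}\label{tmain}
Let $k$ be an algebraically closed field of characteristic $p\ge0$, let
$Q$ be a nondegenerate integral lattice, and let $L/k((z))$ be any finite
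Galois extension. Let its group $\Ga$ act on $V_Q$, and assume either
that $\Ga$ acts by lifts of isometries, or that $Q$ is even and positive
definite and $\Ga$ preserves the grading.

\textup{(i)} The category of twisted $\bar V_Q$-modules is semisimple.
Its simple objects form a torsor under $(Q'/Q)_\Ga$. Their number is the
prime-to-$p$ part of $|(Q^*/Q)^\Ga|$.

\textup{(ii)} The absolutely simple twisted $V_Q$-modules form a torsor
under $\bigl((Q^*/Q)\ot L^\times\bigr)_\Ga$.

\textup{(iii)} The category of twisted $V_Q$-modules is semisimple if and
only if $p\nmid\det Q$. In that case it has exactly $|(Q^*/Q)^\Ga|$
simple objects.
\end{theorem}
\begin{proof}
By Proposition \ref{pgauge} we may assume that the twisting is toral.

(i) Combine Propositions \ref{pss} and \ref{pstab} with Lemma
\ref{lcoh}(i). The discriminant form makes $Q'/Q$ self-dual, so its
invariants and coinvariants have the same order.

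(ii) Let $M$ be absolutely simple. By Lemmas \ref{lcent} and \ref{lresc},
$M^\ph$ is a twisted $\bar V_Q$-module for some $\ph\in H(k)$. Both $M$
and $M^\ph$ satisfy \eqref{equiv}, so $\ph$ is $\Ga$-invariant. By (i),
$H(k)^\Ga$ thus acts transitively on the absolutely simple modules. Now
apply Proposition \ref{pstab} and Lemma \ref{lcoh}(i).

(iii) If $p\nmid\det Q$, then $V_Q=\bar V_Q$ and (i) applies. Otherwise
$\h'$ is a proper $k((t^q))$-subspace of $Q^*\ot L$, in the notation of
Lemma \ref{lcoh}. By Galois descent, some invariant $\xi\in Q^*\ot L$
lies outside $\h'$. Let $R=k[\epsilon]/(\epsilon^2)$. The twisted
$V_Q$-module $(S\ot R)^{1+\epsilon\xi}$ is an extension of $S$ by $S$. By
\eqref{killI} it is not killed by $I$, so it does not split.
\end{proof}

If $k$ is uncountable, every simple module is absolutely simple, because
its dimension is countable.

\begin{remark}
For odd $Q$, the modules in \cite{BK} are not required to be
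$\Z/2$-graded. That count can be recovered whenever $p\ne2$. An ungraded
module $M$ is a summand of the graded module $M\ot k[\Z/2]$, so it is
enough to decompose $S$. By Proposition \ref{pstab}, the character
$\be\mapsto(-1)^{|\be|^2}$ equals $N\ka g$ for some $g\in G(k)$. If
$\val g$ is even, then $\Theta_g$ is a multiple of the parity operator on
$S$, and $S$ stays simple. If $\val g$ is odd, then $\Theta_g$ is an odd
operator commuting with all $X_\be$, and $S$ splits into two
non-isomorphic simple modules. So the ungraded category of twisted
$\bar V_Q$-modules is also semisimple, and the number of simple objects
doubles in the second case.

Over $\C$, the constant values of $N\ka g$ with $\val g=\al$ are the
$e^{-2\pi\mathrm i\la}$ with $\la\in\C\ot Q$ and $(1-\si)\la=\al$. Thus
doubling occurs exactly when the set $Z_\si$ of \cite{BK} is twice as
large as $(Q^*/Q)^\si$.
\end{remark}

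\end{document}
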